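# A short proof of large deviations for the current and the tagged particle in symmetric exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sethuraman and Varadhan proved large deviation principles for the current and the tagged particle in the one-dimensional symmetric simple exclusion process, started from deterministic or local equilibrium initial data. We give a short, self-contained proof of their theorem, with the same hypotheses and rate functions. Both bounds follow from one elementary inequality: under any law of relative entropy $O(N)$, neighbouring occupation variables are, on average, asymptotically nonnegatively correlated. We use no large deviation principle for the empirical density, no superexponential replacement lemma, no energy estimate and no existence or uniqueness theory for nonlinear equations.

## 1. The theorem and what is new

### Setting

The process $\eta_t\in\{0,1\}^{\mathbb Z}$ exchanges the occupation variables at the ends of each nearest-neighbour bond at rate $1/2$. Let $J_{-1,0}(t)$ be the net number of jumps from $-1$ to $0$ up to time $t$. Let $X_t$ be the position of the particle that starts at $0$.

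Fix $T>0$ and a piecewise continuous $\gamma:\mathbb R\to[0,1]$ that equals a constant $\rho_*\in(0,1)$ near $-\infty$ and a constant $\rho^*\in(0,1)$ near $+\infty$. The initial state depends on $N$, has $\eta_0(0)=1$, and is of one of two types.

* **(DIC)** $\eta_0$ is deterministic, and $N^{-1}\sum_j\phi(j/N)\eta_0(j)\to\int\phi\gamma$ for all $\phi\in C_c(\mathbb R)$.
* **(LEM)** $0<\gamma<1$ everywhere, and the $\eta_0(j)$, $j\neq0$, are independent with means $\gamma(j/N)$.

Write $\Omega=[0,T]\times\mathbb R$, $\iint$ for integration over $\Omega$, $\chi(r)=r(1-r)$, and $\sigma_t$ for the centred Gaussian density of variance $t$. A subscript $t$ denotes a time slice. Let $M_1$ be the measurable functions $\mathbb R\to[0,1]$ with the vague topology. For $\mu\in D([0,T];M_1)$ put

$$l(\mu;G)=\int G_T\mu_T-\int G_0\mu_0-\iint\mu\,(\partial_t+\tfrac12\partial_x^2)G,$$

$$I_0(\mu)=\sup_{G\in C_c^{1,2}(\Omega)}\Big\{l(\mu;G)-\tfrac12\iint\chi(\mu)(\partial_xG)^2\Big\},\qquad I_\gamma(\mu)=i(\mu_0)+I_0(\mu).$$

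Under (DIC), $i(\mu_0)$ is $0$ if $\mu_0=\gamma$ and $\infty$ otherwise. Under (LEM), it is the relative entropy

$$i(\mu_0)=\sup_{\phi\in C_c(\mathbb R)}\int\big[\phi\mu_0-\log(1-\gamma+\gamma e^\phi)\big]=\int\mathrm{kl}(\mu_0|\gamma),$$

where $\mathrm{kl}(p|q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$.

If $I_0(\mu)<\infty$, the Riesz theorem in $L^2(\chi(\mu)\,dx\,dt)$ gives a function $m$ with

$$l(\mu;G)=\iint m\,\partial_xG,\qquad I_0(\mu)=\tfrac12\iint\frac{m^2}{\chi(\mu)}.\tag{1}$$

Here $0/0=0$, and $m^2/0=\infty$ if $m\ne0$. The macroscopic current is $J=-\frac12\partial_x\mu+m$. Lemma 1 shows that, when $I_\gamma(\mu)<\infty$, the total flux

$$\mathcal J(\mu)=\int_0^TJ(t,0)\,dt=\lim_{R\to\infty}\int_0^R(\mu_T-\mu_0)$$

is well defined. The rate functions are

$$\mathbb J(a)=\inf\{I_\gamma(\mu):\mathcal J(\mu)=a\},\qquad \mathbb I(a)=\inf\Big\{I_\gamma(\mu):\mathcal J(\mu)=\int_0^a\mu_T\Big\}.$$

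Let $\rho_t=\sigma_t*\gamma$. Define $v_T=\mathcal J(\rho)$, and define $u_T$ by $\int_0^{u_T}\rho_T=v_T$.

**Theorem** (Sethuraman–Varadhan [SV, Theorem 1.5]). *Assume (DIC) or (LEM).*

(i) *$\mathbb J$ and $\mathbb I$ are finite, tend to $\infty$ as $|a|\to\infty$, and are good rate functions. Their only zeros are $v_T$ and $u_T$ respectively.*

(ii) *$J_{-1,0}(N^2T)/N$ and $X_{N^2T}/N$ satisfy large deviation principles with speed $N$ and rate functions $\mathbb J$ and $\mathbb I$.*

### Previous work

The laws of large numbers are due to Jara and Landim [JL]. For two-sided Bernoulli initial data, exact formulas were found by Derrida and Gerschenfeld [DG] for the current, and by Imamura, Mallick and Sasamoto [IMS] for the tagged particle.

To my knowledge, [SV] contains the only previous proof in the generality above. It first establishes a path-space large deviation principle for the empirical density on the line. This uses the method of Kipnis, Olla and Varadhan [KOV], the infinite-volume replacement estimates of Landim and Yau [LY], and an approximation theorem involving solutions of a nonlinear parabolic equation. The passage to the current and the tagged particle then requires energy estimates, a superexponential cutoff, and exponential tightness via negative association. In bounded domains, the approximation step of this scheme was simplified in [FLM].

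### What is new

The contribution is the proof, which bypasses that scheme. It has three ingredients.

1. A one-sided inequality in expectation (Lemma 3) takes the place of the replacement lemma. It is proved by applying the generator to quadratic functions.
2. For the upper bound, we condition on the rare event and study only the *mean* height function. No tightness of path laws is needed.
3. For the lower bound, we compare the tilted height function directly with its target. The only nonlinear term has the sign controlled by Lemma 3, so Gronwall's lemma applies. The tilt need not have compact support, so approximating a general path requires only a convolution and a convex combination.

The proof also shows that $\mathbb I$ is locally Lipschitz. Section 6 recovers the quadratic and cubic growth of the rate functions in a few lines.

Several ideas have precedents. Averaging a law conditioned on a convex event goes back to Csiszár [C]. Lemma 3 rests on the self-duality of symmetric exclusion [L, Chapter VIII] and on the argument that an infinite exchangeable sequence is nonnegatively correlated. Lemma 7 is in the spirit of the $H^{-1}$ method [CY, FS], and the operator $\frac12\Phi''+G\Phi'$ that appears there is the one behind Gärtner's transform [G]. The test path in Lemma 2, the heat-kernel smoothing and the convex mixing are adapted from [SV].

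We use only textbook analysis and the standard exponential martingale and relative entropy formulas for finite Markov chains [KL, Appendix 1].

## 2. Heights and the proof of (i)

A *height* is a continuous $h:\Omega\to\mathbb R$ with $h_0(0)=0$ such that each $h_t$ is nonincreasing and 1-Lipschitz. Its *density*, *forcing* and *action* are

$$\mu=-\partial_xh,\qquad m=\partial_th-\tfrac12\partial_x^2h,\qquad S(h)=i(\mu_0)+\tfrac12\iint\frac{m^2}{\chi(\mu)}.$$

Here $m$ is a distribution on $(0,T)\times\mathbb R$, and $S(h)=\infty$ if $m$ is not a function. The action is convex, because $m^2/\chi(r)=\sup_b\{2bm-b^2\chi(r)\}$ is jointly convex in $(r,m)$.

Suppose $S(h)<\infty$. The inequalities $\chi\le\frac14$ and $\mathrm{kl}(p|q)\ge2(p-q)^2$ give

$$\|m\|_{L^2(\Omega)}^2\le\tfrac12S(h),\qquad\|\mu_0-\gamma\|_{L^2(\mathbb R)}^2\le\tfrac12S(h).\tag{2}$$

Testing against $\sigma_{t-s}*\phi$, with $\phi\in C_c^\infty(\mathbb R)$, gives Duhamel's formula

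$$h_t=\sigma_t*h_0+\int_0^t\sigma_{t-s}*m_s\,ds.\tag{3}$$

Since $\sigma\in L^2(\Omega)$, the last term is a space-time convolution of two $L^2$ functions. It is therefore continuous, is bounded by $C\|m\|_2$, and vanishes as $|x|\to\infty$.

**Lemma 1.** *The map $h\mapsto\mu$ sends $\{S<\infty\}$ onto $\{I_\gamma<\infty\}$. For such $h$ we have $I_\gamma(\mu)=S(h)$, $J=\partial_th$ and $\mathcal J(\mu)=h_T(0)$.*

*Proof.* Let $I_\gamma(\mu)<\infty$. Take $m$ from (1), set $h_0(x)=-\int_0^x\mu_0$, and define $h$ by (3). Duhamel's formula for the linear equation in (1) says that $\mu_t=-\partial_xh_t$. So $h$ is a height of finite action.

Conversely, let $S(h)<\infty$, with forcing $m$. Then $\mu$ is a continuous path in $M_1$, and $l(\mu;G)=\iint m\,\partial_xG$. Hence $I_0(\mu)<\infty$. This $m$ differs from the one in (1) by an element of $L^2(\Omega)$ with zero $x$-derivative, so the two coincide. Thus $I_\gamma(\mu)=S(h)$ and $J=\partial_th$.

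In particular, $\int_0^TJ\,dt$ is the continuous function $h_T-h_0$, whose value at $0$ is $h_T(0)$. For the second expression for $\mathcal J$, note that

$$\int_0^R(\mu_T-\mu_0)=h_T(0)-(h_T-h_0)(R).$$

By (2), $h_0(R+y)-h_0(R)\to-\rho^*y$ for each $y$. So $(h_T-h_0)(R)\to0$ by (3) and dominated convergence. ∎

Since $h_T(a)=h_T(0)-\int_0^a\mu_T$, both rate functions are sections of one function:

$$f(x,z)=\inf\{S(h):h_T(x)=z\},\qquad\mathbb J(a)=f(0,a),\qquad\mathbb I(a)=f(a,0).$$

Let $h^\circ$ be the height with density $\rho$ and zero forcing. Then $S(h^\circ)=0$, $h^\circ_T(0)=v_T$ and $h_T^\circ(u_T)=0$. Since $\rho_*,\rho^*\in(0,1)$, the density $\rho$ is bounded away from $0$ and $1$ on $[\varepsilon,T]\times\mathbb R$ for each $\varepsilon>0$. Fix $\delta>0$ with $\delta\le\rho\le1-\delta$ for $t\ge T/2$.

**Lemma 2.** *The function $f$ is convex in $z$ and locally Lipschitz on $\mathbb R^2$. There are $c,C>0$ such that, with $d=z-h_T^\circ(x)$,*

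$$\frac{c\,d^2}{1+|x|}\le f(x,z)\le C(d^2+|d|^3).\tag{4}$$

*Proof.* Convexity is inherited from $S$.

For the lower bound, use $|h_0-h_0^\circ|(y)\le|y|^{1/2}\|\mu_0-\gamma\|_2$. Together with (2) and (3), this gives $|h_T(x)-h^\circ_T(x)|^2\le C(1+|x|)S(h)$.

For the upper bound, fix $\phi\in C_c^\infty(\mathbb R)$ with $\phi(0)=1$ and $|\phi'|\le1$. Put $R=1+2|d|/\delta$ and

$$h^*_t(y)=h_t^\circ(y)+d\,(2t/T-1)_+\,\phi\big((y-x)/R\big).\tag{5}$$

Then $h^*_T(x)=z$, and the density lies in $[\delta/2,1-\delta/2]$ for $t\ge T/2$. The forcing is $O(|d|)$ and is supported in a subset of $\{t\ge T/2\}$ of area $O(R)$. So $S(h^*)\le Cd^2R$.

Being convex in $z$ and locally bounded, $f$ is locally Lipschitz in $z$, locally uniformly in $x$. Since heights are 1-Lipschitz,

$$f(x,z)\ge\inf\{f(x',z'):|z'-z|\le|x'-x|\}.$$

Hence $f$ is locally Lipschitz in $x$ as well. ∎

Part (i) follows from Lemma 2, since $h_T^\circ(0)=v_T$ and $\delta|a-u_T|\le|h_T^\circ(a)|\le|a-u_T|$.

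## 3. The particle system and the key inequality

From now on, time is speeded up by $N^2$. Define

$$\mu_t^N(x)=\eta_t(\lfloor Nx\rfloor),\qquad h_t^N(x)=\frac{J_{-1,0}(t)}N-\int_0^x\mu_t^N,\qquad z_j=h^N_t(j/N).$$

A jump from $j-1$ to $j$ raises $z_j$ by $1/N$, and the reverse jump lowers it by $1/N$. No other $z_k$ changes. It follows that the value of $z$ at the position of a given particle never changes. Thus

$$h_T^N(0)=J_{-1,0}(T)/N,\qquad h_T^N(X_T/N)=0.\tag{6}$$

We also write

$$\alpha_j=\tfrac12\big(\eta(j-1)-\eta(j)\big)^2,\qquad\alpha^N(t,x)=\alpha_{\lfloor Nx\rfloor}(t).$$

**Reduction to a finite chain.** Construct the process from Poisson clocks on the bonds, and switch off the bonds $(j-1,j)$ with $|j|>M_N$. Choose $M_N\ge N^2$ so large that, with probability at least $1-e^{-N^2}$, some remaining clock on each side of the bond $(-1,0)$ is silent during $[0,T]$. On this event the current and the tagged particle are unaffected. So it suffices to treat the modified process.

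Denote its law by $P_N$ and its generator by $N^2L$. Given $\eta_0$, the pair $(\eta,z)$ is a finite Markov chain. We apply the generator only to sums over $j$ with weights $O(e^{-|j|/N})$. The missing bonds then contribute exponentially small errors, which we absorb in the $O(\cdot)$ terms. All such terms are uniform in the site, the time and the state.

**The entropy inequality.** Let $\mathrm{Ent}(Q)$ be the relative entropy of a path law $Q$ with respect to $P_N$. Recall that $E_QY\le\mathrm{Ent}(Q)+\log E_{P_N}e^Y$. Let $F$ be a function of time and the state, $C^1$ in time. Then

$$E_Q\Big[F_t-F_s-\int_s^t\big(\partial_\tau F+N^2e^{-F}Le^F\big)\,d\tau\Big]\le\mathrm{Ent}(Q),\tag{7}$$

because the exponential of the bracket has $P_N$-mean one given $\eta_0$. For the same reason, we may add $\Psi(\eta_0)-\log E_{P_N}e^{\Psi(\eta_0)}$ to the bracket, for any bounded $\Psi$.

The next two statements also hold along subsequences.

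**Lemma 3.** *Suppose $\mathrm{Ent}(Q_N)=O(N)$, and fix $[s,t]\subset[0,T]$. For $\tau\in[s,t]$, let $r(\tau,x)\in[0,1]$ and $\psi(\tau,x,z)\ge0$ be $C^1$ functions with $|\nabla r|\le C$ and $\psi+|\nabla\psi|\le Ce^{-|x|}$. Put $\xi_j=\eta(j)-r(\tau,j/N)$ and $\psi_j=\psi(\tau,j/N,z_j)$. Then*

$$\liminf_{N\to\infty}E_{Q_N}\int_s^t\frac1N\sum_j\psi_j\,\xi_{j-1}\xi_j\,d\tau\ge0.$$

*Proof.* For fixed $k\ge1$, let

$$q_k(j)=\xi_{j-k}\xi_j,\qquad B_k=\frac1N\sum_j\psi_jq_k(j),\qquad b_k=E_{Q_N}\int_s^tB_k\,d\tau.$$

Exchanging two neighbouring occupation variables exchanges the corresponding $\xi$'s, up to $O(1/N)$. So, up to $O(1/N)$,

$$\begin{aligned}2Lq_1(j)&=q_2(j)+q_2(j+1)-2q_1(j),\\2Lq_k(j)&=q_{k+1}(j)+q_{k+1}(j+1)+q_{k-1}(j)+q_{k-1}(j-1)-4q_k(j)\qquad(k\ge2).\end{aligned}$$

The weight $\psi_j$ changes only under jumps across $(j-1,j)$. Both this change and $\psi_{j+1}-\psi_j$ are $O(N^{-1}e^{-|j|/N})$. Therefore, with the convention $B_0=B_1$,

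$$LB_k=B_{k+1}-2B_k+B_{k-1}+O(1/N)\qquad(k\ge1).\tag{8}$$

Apply (7) with $F=\pm B_k$. Both $F$ and $\partial_\tau F$ are $O(1)$. A jump across $(j-1,j)$ changes $F$ by $O(N^{-1}e^{-|j|/N})$, so

$$N^2e^{-F}Le^F=\pm N^2LB_k+O(N).$$

Hence $E_{Q_N}\int_s^tLB_k\,d\tau=O(1/N)$. By (8) and induction, $b_k=b_1+O(1/N)$ for every fixed $k$.

Finally, for fixed $n\geq 2$,

$$0\le\frac1N\sum_j\psi_j(\xi_{j+1}+\dots+\xi_{j+n})^2\le C'n+2\sum_{k=1}^{n-1}(n-k)B_k+O(1/N),$$

with $C'$ independent of $n$. Thus $\liminf_Nb_1\ge-C'T/(n-1)$. Let $n\to\infty$. ∎

The lemma enters through the following identity, which is a consequence of $\eta^2=\eta$. With $r$ evaluated at $j/N$,

$$\alpha_j=\chi(r)+(1-2r)\frac{\xi_{j-1}+\xi_j}2-\xi_{j-1}\xi_j+O(1/N).\tag{9}$$

**Corollary 4.** *Suppose $\mathrm{Ent}(Q_N)=O(N)$ and $E_{Q_N}\mu^N\to\mu$ weak-star in $L^\infty(\Omega)$. Then, for all $0\le\psi\in L^1(\Omega)$,*

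$$\limsup_N\iint\psi\,E_{Q_N}\alpha^N\le\iint\psi\,\chi(\mu).$$

*Proof.* Since $\alpha^N$ is bounded, we may assume $\psi\in C_c^\infty(\Omega)$. For any $r$ as in Lemma 3, that lemma and (9) bound the left side by

$$\iint\psi\,[\chi(r)+(1-2r)(\mu-r)]=\iint\psi\,[\chi(\mu)+(\mu-r)^2].$$

Let $r\to\mu$ in $L^2_{\rm loc}$. ∎

## 4. The upper bound

**Proposition 5.** *If $z\ge h_T^\circ(x)$, then*

$$\limsup_N\frac1N\log P_N\big(h_T^N(x)\ge z\big)\le-f(x,z).$$

*If $z\le h_T^\circ(x)$, the same bound holds for the event $\{h_T^N(x)\le z\}$.*

*Proof.* We treat the first case; the second is identical. Suppose the limit superior is $-c>-\infty$, and pass to a subsequence attaining it. Let $Q_N$ be $P_N$ conditioned on the event, so that $\mathrm{Ent}(Q_N)/N\to c$. The mean height $\bar h^N=E_{Q_N}h^N$ satisfies $\bar h_T^N(x)\ge z$.

For $G\in C_c^\infty(\Omega)$, take $F=\sum_jG(t,j/N)z_j$. Taylor expansion and summation by parts give

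$$Ne^{-F}Le^F=\tfrac12\int\big(\mu^N\partial_xG+\alpha^NG^2\big)\,dx+O(1/N).\tag{10}$$

*The mean heights have a limit point.* Fix $y\in\mathbb R$ and $\varepsilon>0$. Take $G=\pm\phi$, where $\phi\ge0$ is independent of time, is supported within $\varepsilon$ of $y$, and has integral $2/\varepsilon$. By (7) and (10), for large $N$ and all $s<t$,

$$\Big|\frac1N\sum_j\phi(j/N)\,(\bar h_t^N-\bar h_s^N)(j/N)\Big|\le c+1+C_\phi(t-s).$$

Since $\bar h_t^N-\bar h_s^N$ is 1-Lipschitz, this gives

$$|\bar h_t^N(y)-\bar h_s^N(y)|\le\varepsilon\big(c+2+C_\phi(t-s)\big).$$

Also $\bar h_0^N(0)=0$. By Arzelà–Ascoli, a subsequence of $\bar h^N$ converges locally uniformly to a height $h$ with $h_T(x)\ge z$. The mean densities then converge weak-star to $\mu=-\partial_xh$, both on $\Omega$ and at time $0$.

*The limit has action at most $c$.* Now take $G\in C_c^\infty((0,T)\times\mathbb R)$, and use (7) on $[0,T]$. Under (LEM), include the term $\Psi=\sum_j\phi(j/N)\eta_0(j)$ with $\phi\in C_c(\mathbb R)$. It satisfies

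$$\frac1N\log E_{P_N}e^\Psi\to\int\log(1-\gamma+\gamma e^\phi).$$

Under (DIC), $\mu_0=\gamma$ automatically. Divide (7) by $N$, pass to the limit using (10) and Corollary 4, and optimize over $\phi$. In both cases,

$$i(\mu_0)-\iint\big(h\,\partial_tG+\tfrac12\mu\,\partial_xG\big)-\tfrac12\iint\chi(\mu)G^2\le c.$$

The middle term, with its sign, is $\langle m,G\rangle$, where $m$ is the forcing of $h$. Since $G$ is arbitrary, the Riesz theorem shows that $m$ is a function and that $S(h)\le c$.

The convex function $f(x,\cdot)$ has its minimum at $h_T^\circ(x)\le z$. Hence $f(x,z)\le f(x,h_T(x))\le c$. ∎

By (6) and monotonicity of $h^N_T$, the event $X_T/N\ge a$ implies $h_T^N(a)\ge0$. If $a\ge u_T$, then $h_T^\circ(a)\le0$, and Proposition 5 gives

$$\limsup_N\frac1N\log P_N(X_T/N\ge a)\le-f(a,0)=-\mathbb I(a).$$

The same holds for $\{X_T/N\le a\}$ when $a\le u_T$. Any closed set is covered by at most two such half-lines whose endpoints belong to the set. This proves the upper bound for the tagged particle. For the current, use Proposition 5 with $x=0$ and split at $v_T$.

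## 5. The lower bound

### Smoothing

Write $C_b^\infty$ for the smooth functions that are bounded together with each of their derivatives. Call a height $g$ with density $r$ *regular* if $S(g)<\infty$ and, for some $\varepsilon>0$,

$$\partial_tg=\tfrac12\partial_x^2g+G\chi(r),\tag{11}$$

where $G\in L^2(\Omega)\cap C_b^\infty(\Omega)$ vanishes for $t\le\varepsilon$, and $r\in C_b^\infty([\varepsilon,T]\times\mathbb R)$.

**Lemma 6.** *If $S(h)<\infty$, there are regular heights $g^\varepsilon$ with $S(g^\varepsilon)\le S(h)$ and $g_T^\varepsilon\to h_T$ pointwise as $\varepsilon\to0$.*

*Proof.* For $0<s<T$, define a delayed height by

$$h_t^s=\sigma_t*h_0\quad(t\le s),\qquad h_t^s=\sigma_s*h_{t-s}\quad(t\ge s).$$

It starts from $h_0$, and its forcing is $1_{\{t>s\}}\,\sigma_s*m_{t-s}$. By Jensen's inequality, $S(h^s)\le S(h)$.

Let $\varepsilon<T/2$, let $\theta\in C_c^\infty((\varepsilon,2\varepsilon))$ be a probability density, and put

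$$g^\varepsilon=\varepsilon h^\circ+(1-\varepsilon)\int\theta(s)h^s\,ds.$$

By Jensen's inequality again, $S(g^\varepsilon)\le S(h)$. Since $|h_T^s-h_{T-s}|\le\sqrt s$, we have $g_T^\varepsilon\to h_T$ pointwise.

It remains to check regularity. The kernel $K(s,y)=(1-\varepsilon)\theta(s)\sigma_s(y)$ is a Schwartz function supported in $\{s>\varepsilon\}$. Let $\star$ denote space-time convolution, with functions on $\Omega$ extended by zero. The forcing of $g^\varepsilon$ is $K\star m$, which lies in $L^2\cap C_b^\infty$ and vanishes for $t\le\varepsilon$. The density is

$$r_t=\sigma_t*r_0+(K\star\nu)_t,\qquad\nu_t=\mu_t-\sigma_t*\mu_0.$$

As $\nu$ is bounded, $r\in C_b^\infty([\varepsilon,T]\times\mathbb R)$. Finally, $r\ge\varepsilon\rho$ and $1-r\ge\varepsilon(1-\rho)$, so $\chi(r)$ is bounded below for $t\ge\varepsilon$. Take $G=(K\star m)/\chi(r)$. ∎

### The tilted law

Fix a regular height $g$. We construct a law $Q_N$ under which $h^N$ follows $g$.

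*Initial state.* Under (DIC), leave it unchanged. Under (LEM), let $p_j$ and $\gamma_j$ be the averages of $r_0$ and $\gamma$ over the cell $[j/N,(j+1)/N)$, and put

$$e_j=\Big|\log\frac{\gamma_j}{\gamma(j/N)}\Big|+\Big|\log\frac{1-\gamma_j}{1-\gamma(j/N)}\Big|.$$

Use the product law with mean $p_j$ at the sites $j\ne0$ where $e_j\le1$, and with the original marginals elsewhere.

The function $e_{\lfloor Nx\rfloor}$ vanishes outside a fixed compact set and tends to $0$ at continuity points of $\gamma$. So $\sum_j\min(e_j,1)=o(N)$, and in particular only $o(N)$ sites are exceptional. Also $\mathrm{kl}(p_j|\gamma(j/N))\le\mathrm{kl}(p_j|\gamma_j)+e_j$, and $\sum_j\mathrm{kl}(p_j|\gamma_j)\le Ni(r_0)$ by joint convexity.

In both cases, therefore, the initial relative entropy is at most $Ni(r_0)+o(N)$. Moreover $h_0^N(x)\to g_0(x)$ in probability for each $x$, by Chebyshev's inequality under (LEM) and by assumption under (DIC).

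*Dynamics.* Let $G^N$ be the step function obtained by averaging $G$ in $x$ over each cell. Then $G^N=G+O(1/N)$, and $G^N\to G$ in $L^2(\Omega)$. Multiply the rate of the jump $j-1\to j$ by $e^{G^N(t,j/N)/N}$, and the rate of the reverse jump by $e^{-G^N(t,j/N)/N}$.

Multiplying a jump rate $\lambda$ by $e^b$ costs relative entropy $\lambda(be^b-e^b+1)=\frac12\lambda b^2(1+O(b))$ per unit time. The total jump rate across $(j-1,j)$ under $P_N$ is $N^2\alpha_j$, or zero if the bond is switched off. Hence

$$\frac{\mathrm{Ent}(Q_N)}N\le i(r_0)+\tfrac12\iint G^2\,E_{Q_N}\alpha^N+o(1).\tag{12}$$

In particular $\mathrm{Ent}(Q_N)=O(N)$, so Lemma 3 applies to $Q_N$.

**Lemma 7.** *For every $(t,x)\in\Omega$, $h_t^N(x)\to g_t(x)$ in $Q_N$-probability.*

*Proof.* Let $\Phi(u)=u^2/(1+u^2)$ and $w(x)=1/\cosh x$. Put

$$U_j=z_j-g_t(j/N),\qquad V_t=\frac1N\sum_jw(j/N)\Phi(U_j),\qquad\mathcal E_g(t)=\limsup_NE_{Q_N}V_t.$$

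We know that $\mathcal E_g(0)=0$. Since $h_t^N-g_t$ is 1-Lipschitz, it suffices to prove $\mathcal E_g(t)=0$ for all $t$.

*Step 1: a chain rule.* Work on a time interval $[s,s']$ on which (11) holds with $r\in C_b^\infty$. Define $\xi_j$ as in Lemma 3, and write

$$\nabla_N\varphi_j=\tfrac N2(\varphi_{j+1}-\varphi_{j-1}),\qquad\Delta_N\varphi_j=N^2(\varphi_{j+1}-2\varphi_j+\varphi_{j-1}).$$

Below, $\Phi'$ and $\Phi''$ are evaluated at $U_j$, and $g$, $G$ and $r$ at $(t,j/N)$. Let $\mathcal L$ be the generator of $Q_N$. Taylor expansion gives

$$(\partial_t+\mathcal L)\Phi(U_j)=\Phi'\Big[\tfrac N2\big(\eta(j-1)-\eta(j)\big)+G\alpha_j-\partial_tg\Big]+\tfrac12\Phi''\alpha_j+O(1/N).$$

Since $\Delta_Nz_j=N(\eta(j-1)-\eta(j))$, equation (11) shows that the bracket equals

$$\tfrac12\Delta_NU_j+G\big(\alpha_j-\chi(r)\big)+O(1/N).$$

Next, $N(U_{j+1}-U_j)=-\xi_j+O(1/N)$. So, up to $O(1/N)$,

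$$\nabla_N\Phi(U)_j=-\Phi'\,\frac{\xi_{j-1}+\xi_j}2,\qquad\Delta_N\Phi(U)_j=\Phi'\,\Delta_NU_j+\Phi''\,\frac{\xi_{j-1}^2+\xi_j^2}2.$$

Use (9) for $\alpha_j-\chi(r)$. In the $\Phi''$ term, use $\alpha_j=\frac12(\xi_{j-1}-\xi_j)^2+O(1/N)$. The result is

$$(\partial_t+\mathcal L)\Phi(U_j)=\tfrac12\Delta_N\Phi(U)_j-G(1-2r)\nabla_N\Phi(U)_j-\big(\tfrac12\Phi''+G\Phi'\big)\xi_{j-1}\xi_j+O(1/N).\tag{13}$$

*Step 2: Gronwall.* Multiply (13) by $w(j/N)/N$ and sum over $j$. Since $|w'|,|w''|\le w$, summation by parts bounds the contribution of the first two terms by $CV_t$.

For the third term, choose a constant $A\geq0$, depending only on $\|G\|_\infty$, such that

$$\tfrac12\Phi''+G\Phi'+A\Phi\ge0\quad\text{everywhere}.$$

Such an $A$ exists. Near $0$, the sum of the first two terms is positive because $\Phi''(0)=2$ and $\Phi'(0)=0$. Away from $0$, $\Phi$ is bounded below and $\Phi',\Phi''$ are bounded.

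The function

$$\psi(t,x,z)=w(x)\big(\tfrac12\Phi''+G(t,x)\Phi'+A\Phi\big)\big(z-g_t(x)\big)$$

satisfies the hypotheses of Lemma 3. As $|\xi_{j-1}\xi_j|\le1$, Dynkin's formula gives, for $t\in[s,s']$,

$$E_{Q_N}V_t\le E_{Q_N}V_s+(C+A)\int_s^tE_{Q_N}V_\tau\,d\tau-E_{Q_N}\int_s^t\frac1N\sum_j\psi_j\xi_{j-1}\xi_j\,d\tau+O(1/N).$$

Take the limit superior, using Lemma 3 and Fatou's lemma for the uniformly bounded $V$. Gronwall's lemma then yields

$$\mathcal E_g(t)\le e^{(C+A)(t-s)}\mathcal E_g(s).\tag{14}$$

If $G=0$ on $[s,s']$, then $C$ and $A$ are absolute constants.

*Step 3: conclusion.* On $[0,\varepsilon]$ we have $G=0$, but $r$ may be rough at time $0$. Apply (14) there with $\sigma_\kappa*g$ in place of $g$. This function solves the heat equation, has density in $C_b^\infty$, and is within $\sqrt\kappa$ of $g$. Since $\Phi$ is Lipschitz, we get $\mathcal E_g(t)\le C'\sqrt\kappa$ on $[0,\varepsilon]$, with $C'$ independent of $\kappa$. So $\mathcal E_g=0$ on $[0,\varepsilon]$. Now apply (14) to $g$ itself on $[\varepsilon,T]$. ∎

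### Completion of the proof

By Lemma 7, the increments $h_t^N(x)-h_t^N(y)$ converge in probability. They are bounded by $|x-y|$, so $E_{Q_N}\mu^N\to r$ weak-star. Corollary 4 and (12) give

$$\limsup_N\frac{\mathrm{Ent}(Q_N)}N\le i(r_0)+\tfrac12\iint G^2\chi(r)=S(g).$$

For any event $A_N$, the entropy inequality gives

$$Q_N(A_N)\log\frac1{P_N(A_N)}\le\mathrm{Ent}(Q_N)+\log2.$$

Thus $\liminf_NN^{-1}\log P_N(A_N)\ge-S(g)$ whenever $Q_N(A_N)\to1$. By Lemmas 6 and 7, it follows that for every height $h$, every finite set $D\subset\mathbb R$ and every $\kappa>0$,

$$\liminf_N\frac1N\log P_N\Big(\max_{x\in D}|h_T^N(x)-h_T(x)|<\kappa\Big)\ge-S(h).\tag{15}$$

*The current.* Take $D=\{0\}$ and optimize over $h$ with $h_T(0)=a$. By (6), this gives the lower bound $-\mathbb J(a)$ for every neighbourhood of $a$.

*The tagged particle.* Let $S(h)<\infty$ and $h_T(a)=0$. Let $h^*$ be the height (5) for $(x,z)=(a,0)$, so that $h_T^*$ is strictly decreasing. For $0<\lambda<1$ and $\beta>0$, the height $\tilde h=(1-\lambda)h+\lambda h^*$ satisfies

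$$\tilde h_T(a-\beta)>0>\tilde h_T(a+\beta).$$

By (6), the same two inequalities for $h_T^N$ force $|X_T/N-a|<\beta$. Apply (15) to $\tilde h$, with $D=\{a-\beta,a+\beta\}$ and $\kappa$ small. By convexity of $S$,

$$\liminf_N\frac1N\log P_N\big(|X_T/N-a|<\beta\big)\ge-(1-\lambda)S(h)-\lambda S(h^*).$$

Let $\lambda\to0$ and optimize over $h$ to obtain the lower bound $-\mathbb I(a)$. Together with Section 4, this proves (ii) and completes the proof of the theorem. ∎

## 6. Growth of the rate functions

The same description gives the growth orders found in [SV, Theorem 1.6]. Here the constants may depend on both $\gamma$ and $T$.

**Corollary 8.** *Let $\omega(d)=d^2+|d|^3$. Under (DIC) or (LEM),*

$$\mathbb J(a)\le C\omega(a-v_T),\qquad\mathbb I(a)\le C\omega(a-u_T).$$

*Under (DIC), the reverse inequalities hold with some $c>0$ in place of $C$.*

*Proof.* The upper bounds follow from (4). Assume (DIC). Let $S(h)<\infty$, and put $W=h-h^\circ$ and $d=W_T(x)$. Then $W_0=0$, so (2) and (3) give $d^2\le CS(h)$, uniformly in $x$.

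Next, test $\partial_tW=\frac12\partial_x^2W+m$ against $\phi(y)=(|d|-|y-x|)_+$. Since $|\partial_xW|\le1$,

$$\|\phi\|_2^2\le\Big|\int\phi W_T\Big|=\Big|\iint\big(\phi m-\tfrac12\phi'\partial_xW\big)\Big|\le\tfrac12\|\phi\|_2^2+\tfrac T2\|m\|_2^2+T|d|.$$

As $\|\phi\|_2^2=\frac23|d|^3$, we obtain $\frac13|d|^3\le\frac T4S(h)+T|d|$. The two estimates together give $f(x,z)\ge c\,\omega(z-h_T^\circ(x))$. Take $(x,z)=(0,a)$ and $(x,z)=(a,0)$. ∎
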